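# Maintaining a $\Delta$-edge-coloring of a sparse graph in polylogarithmic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a fully dynamic graph of arboricity at most $\alpha$ can be kept edge-colored so that every edge $uv$ has color at most $\max\{d(u),d(v),1000\alpha\}$. In particular, the coloring uses the optimal number of $\Delta$ colors whenever the current maximum degree satisfies $\Delta\ge 1000\alpha$. The algorithm is randomized, works against an adaptive adversary, and has amortized update time $O(\log^4 n)$, independent of $\Delta$ and $\alpha$. This answers a question of Kowalik. Previous algorithms with polylogarithmic update time for graphs of arboricity $\alpha$ used $\Delta+O(\alpha)$ colors, and $\Delta$ colors had been achieved only for forests.

## 1 Introduction

Edge-coloring a graph that changes over time is much less understood than edge-coloring a fixed graph. A *$k$-edge-coloring* assigns colors from $\{1,\dots,k\}$ to the edges so that edges with a common endpoint get different colors. A simple graph of maximum degree $\Delta$ needs at least $\Delta$ colors, and $\Delta+1$ suffice by Vizing's theorem [23]. Deciding between the two values is NP-complete [18].

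In the *fully dynamic* problem, a simple graph on $n$ vertices starts with no edges and undergoes edge insertions and deletions. After each update we must hold an explicit edge-coloring. The number of edges recolored in an update is called the *recourse*, and it is a lower bound on the update time.

| Number of colors | Graph class | Update time | Reference |
|---|---|---|---|
| $2\Delta-1$ | general | $O(\log\Delta)$ | [7] |
| $(1+\epsilon)\Delta$ | general | $\mathrm{poly}(\log n,1/\epsilon)$ | [10] |
| $(1+\epsilon)\Delta$ | $\Delta\ge\Delta_\epsilon$ | $\mathrm{poly}(1/\epsilon)$ | [14] |
| $\Delta+O(\alpha)$ | arboricity $\alpha$ | $\mathrm{polylog}\,n$ | [8, 11] |
| $\Delta+(2+\epsilon)\alpha-1$ | arboricity $\alpha$ | $O(m)$ | [22] |
| $\Delta$ | forests, $\Delta\ge3$ | $O(\log_\Delta n)$ | [19] |
| $\Delta$ | $\Delta\ge1000\alpha$ | $O(\log^4 n)$ | **This work** |

*Table 1: Fully dynamic edge-coloring algorithms. Here $m$ is the number of edges.*

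### 1.1 Algorithms for general graphs

A static graph can be $(\Delta+1)$-edge-colored in near-linear time [3]. In the dynamic setting, multi-step Vizing chains give $\Delta+1$ colors with recourse polynomial in $\Delta$ and $\log n$ [5, 10], which is useful only for small degrees. With $(1+\epsilon)\Delta$ colors, polylogarithmic update time was obtained by Duan, He and Zhang [12] and by Christiansen [10]. Ghaffari and Peng [14] recently reached constant update time for fixed $\epsilon$ and large enough $\Delta$.

### 1.2 Algorithms for graph classes

The *arboricity* of a graph is the least number of forests that cover its edges. For arboricity $\alpha$, Bhattacharya, Costa, Panski and Solomon [8] and Christiansen, Rotenberg and Vlieghe [11] maintain $\Delta+O(\alpha)$ colors in polylogarithmic amortized time. Sadeh and Kaplan [22] use $\Delta+(2+\epsilon)\alpha-1$ colors with recourse $O(\epsilon^{-1}\log n)$, but with linear update time. All three algorithms rely on the additional colors to move an uncolored edge until it can be colored.

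As far as we know, the only fast algorithm with no additional colors is that of Kaplan, Naori and Sadeh [19] for forests. It has expected update time $O(\log_\Delta n)$ against an oblivious adversary. They also prove that $\Omega(\log_\Delta n)$ recourse is necessary.

### 1.3 Uniformly sparse graphs and our result

Let $\operatorname{mad}(G)$ be the largest average degree of a subgraph of $G$. Kowalik [20] showed that a static graph with bounded $\operatorname{mad}(G)$ and $\Delta\ge2\operatorname{mad}(G)$ can be $\Delta$-edge-colored in quasilinear time. He asked whether, for some constant $c$, such a coloring can be maintained when $\Delta\ge c\operatorname{mad}(G)$, with sublinear or even polylogarithmic update time. We prove that it can.

**Theorem 1.** *Let $\alpha$ be a given upper bound on the arboricity of a fully dynamic graph. There is a randomized algorithm which, after $O(\alpha n)$ preprocessing time, maintains an edge-coloring in which every edge $uv$ has color at most*
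$$\max\{d(u),\,d(v),\,1000\alpha\}.$$
*Its amortized update time is $O(\log^4n)$ with high probability against an adaptive adversary.*

The degrees in the theorem are the current ones, so no bound on $\Delta$ is needed in advance. A graph with at least one edge has arboricity at most $\operatorname{mad}(G)$, so Kowalik's question has a positive answer with $c=1000$. The update time stays polylogarithmic even when $\alpha$ is large.

For example, a dynamic planar graph is colored optimally at every moment when $\Delta\ge3000$. We know of no earlier polylogarithmic bound for planar graphs of unbounded degree even with $\Delta+1$ colors. By the lower bound of [19], the update time is optimal up to the exponent of the logarithm. For $\Delta<1000\alpha$ the theorem gives nothing new.

Our conventions are as follows. We assume $n\ge2$ and that $\alpha$ is an integer with $1\le\alpha\le n$. A uniform random integer from a given range can be drawn in constant time. The *adaptive adversary* sees the entire state of the algorithm, including all past random choices. The coloring is always correct, and only the running time is random. An amortized bound $O(t)$ holds *with high probability* if, for every constant $k\ge1$, with probability at least $1-n^{-k}$ the first $T$ updates have total cost $O(Tt)$ for all $T$ simultaneously.

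### 1.4 Sketch of our approach

The core of the paper is the case of a fixed palette.

**Theorem 2.** *Let $K$ be an integer with $1000\alpha\le K\le1000n$. Suppose a fully dynamic graph always has arboricity at most $\alpha$ and maximum degree at most $K$. After $O(Kn)$ preprocessing time, a $K$-edge-coloring can be maintained in amortized time $O(\log^2n)$ with high probability against an adaptive adversary.*

The natural way to color a new edge is to swap two colors along an alternating path. This fails when the path closes an odd cycle, and it is slow when the path is long. With no spare color, there is also no other way to continue the path.

Both obstacles are unlikely in a random-like coloring of a sparse graph. Such a graph has only about $(2\sqrt{\alpha K})^\ell$ walks of length $\ell$ from a vertex, and each should alternate in two given colors with probability about $K^{-\ell}$. We do not know how to keep the coloring random against the adversary. Instead, we restore randomness whenever we meet an obstacle.

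We uncolor the offending path and mark both ends of each of its edges. We then give each marked end a fresh random color, again by swapping along an alternating path. If that path is long or reaches another marked vertex, we uncolor and mark it too. When no marks remain, we color the uncolored edges again.

The analysis is by entropy compression. Each edge of an offending path costs about $\log(2\sqrt{\alpha K})$ bits to record, and $\log K$ bits more when it is colored again. Its two ends absorb about $2\log K$ random bits, so we make a profit. An update costs only $O(\log n)$ bits, which bounds the amortized number of steps by $O(\log n)$.

To deduce Theorem 1 we take $K=1000\alpha$ and keep each color above $K$ as a separate matching. These matchings are repaired by short random alternating walks.

Several ingredients are borrowed. Entropy compression is due to Moser (see [21]). It was applied to two-colored cycles by Esperet and Parreau [13], to the same problem in graphs of bounded degeneracy by Achlioptas and Iliopoulos [1], and to Vizing chains by Bernshteyn and Dhawan [6]. Our weighted counting is in the style of [2]. Recording the adversary's updates in the log comes from Haeupler, Mitrović, Ramachandran, Sheu and Tarjan [16] and from Assadi and Yazdanyar [4]. Keeping the coloring random is the principle of [19], and augmenting matchings by random walks goes back to Goel, Kapralov and Khanna [15].

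The main new ingredient is the marking and refreshing procedure. It resamples colors even where no color is free.

### 1.5 Organization of the paper

Section 2 counts walks in sparse graphs. Section 3 proves Theorem 2, and Section 4 derives Theorem 1 from it. Section 5 lists open problems.

## 2 Upper bound for the number of walks

The following lemma rests on a known eigenvalue bound (see Hayes [17]). We include the short proof. Walks are ordered sequences of vertices.

**Lemma 3.** *Let $G$ have $n$ vertices, arboricity at most $\alpha$ and maximum degree at most $K$. Put $\lambda=2\sqrt{\alpha K}$. For every $\ell\ge1$, the number of walks of length $\ell$*

1. *from a given vertex to a given vertex is at most $\lambda^\ell$;*
2. *starting at a given vertex is at most $\sqrt n\,\lambda^\ell$;*
3. *with both ends in a given set $U$ is at most $\lambda^\ell|U|$, and at most $2\alpha|U|$ if $\ell=1$.*

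*Proof.* Partition the edges into $\alpha$ rooted forests and orient them towards the roots. Every outdegree is then at most $\alpha$. Let $B$ be the adjacency matrix of this orientation. By the Cauchy–Schwarz inequality,
$$\|Bx\|^2=\sum_u\Big(\sum_{v:\,u\to v}x_v\Big)^2\le\alpha\sum_{u\to v}x_v^2\le\alpha K\|x\|^2 .$$
So the adjacency matrix $A=B+B^{\mathsf T}$ of $G$ has norm at most $\lambda$. The number of walks of length $\ell$ from a set $X$ to a set $Y$ is
$$\mathbf 1_X^{\mathsf T}A^\ell\mathbf 1_Y\le\lambda^\ell\sqrt{|X||Y|}.$$
This gives all the bounds except the last, which holds because $U$ spans at most $\alpha|U|$ edges. ∎

## 3 Coloring with a fixed palette

In this section we prove Theorem 2. Let $L=\lceil\log_2n\rceil+4$.

### 3.1 Slots and alternating paths

Every vertex has $K$ *slots*. Each edge occupies one slot at each of its endpoints, and the remaining slots are *free*. A *configuration* $\pi$ puts a color $\pi(s)\in\{1,\dots,K\}$ into every slot $s$, free or not, so that each vertex holds each color exactly once. The initial configuration is chosen uniformly at random.

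Every edge is either *colored* or *uncolored*, and some slots are *marked*. We maintain two invariants.

- **(I1)** The two slots of a colored edge hold the same color, which is the color of the edge.
- **(I2)** Marked slots belong to uncolored edges, and the color in a slot does not change while it remains marked.

By (I1), the colored edges are properly colored. Let $m_v$ be the number of marked slots of $v$, and let $U=\{v:m_v>0\}$.

Let $s$ be a slot of $v$ that belongs to no colored edge, let $a=\pi(s)$, and let $b$ be a color. Suppose first that $b\ne a$. The colored edges with colors $a$ and $b$ form disjoint paths and cycles, and $v$ meets no colored edge of color $a$. So the component of $v$ is a path that starts at $v$ and has colors $b,a,b,\dots$. We denote it by $P(s,b)$; it may have no edges. If $b=a$, we let $P(s,b)$ be the single vertex $v$.

To *flip* $P(s,b)$ means to exchange the colors $a$ and $b$ in the slots of every vertex of this path. This preserves (I1) and puts $b$ into $s$. It is also reversible:

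$$\text{after the flip, flipping }P(s,a)\text{ restores the previous configuration.}\tag{1}$$

To *cut* a path of colored edges means to declare its edges uncolored and to mark both slots of each, in order along the path. Cutting does not change $\pi$.

### 3.2 The algorithm

Between updates all edges are colored. A deletion frees the two slots of the edge. An insertion places the new edge, uncolored, in a free slot at each endpoint. Free slots and uncolored edges are kept on stacks.

After an insertion, we perform *steps* until all edges are colored. We perform a refresh step if $U\ne\emptyset$, and a coloring step otherwise.

**Refresh step.**

1. Choose $v\in U$ uniformly at random. Let $s$ be the most recently marked of its marked slots, and let $a=\pi(s)$.
2. Choose $b$ uniformly from the $K-m_v+1$ colors that are not held by the other marked slots of $v$.
3. *(Success.)* If $P(s,b)$ has fewer than $L$ edges and avoids $U\setminus\{v\}$, unmark $s$ and flip $P(s,b)$.
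4. *(Failure.)* Otherwise, cut the shortest initial segment $Q$ of $P(s,b)$ that has $L$ edges or ends in $U\setminus\{v\}$.

**Coloring step.**

1. Let $uv$ be the top uncolored edge, where $v$ is its endpoint of smaller index. Let $s$ and $s'$ be its slots at $v$ and $u$, and let $a=\pi(s)$ and $b=\pi(s')$.
2. *(Success.)* If $P(s,b)$ has fewer than $L$ edges and avoids $u$, flip $P(s,b)$ and declare $uv$ colored.
3. *(Failure.)* Otherwise, cut the shortest initial segment $Q$ of $P(s,b)$ that has $L$ edges or ends at $u$, and also mark $s$ and $s'$.

Both steps preserve the invariants. In a successful refresh step, the flip touches no vertex of $U$ other than $v$. By the choice of $b$, it touches no remaining marked slot of $v$ either. In a successful coloring step there are no marks, and after the flip both $s$ and $s'$ hold $b$.

We will use three properties of failures.

- **(F1)** A step places at most two marks on each vertex.
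- **(F2)** In a failed refresh step, the inner vertices of $Q$ were outside $U$ before the step.
- **(F3)** In a failed coloring step, if $Q$ ends at $u$, then $Q$ has at least two edges, since $uv$ is uncolored.

Each step takes $O(L)$ time, because we follow at most $L$ edges of the path. For this we store $U$, $\pi$ and the inverse of $\pi$ at each vertex in arrays. We also keep the slots of each vertex in an array in which the marked ones form a stack at the end. Then $b$ can be drawn in constant time.

It remains to bound the number of steps.

### 3.3 The log

For the analysis, we write one *entry* for every update and every step. The entry states the kind of event, together with the data in the table below.

Each entry also has a *weight*. A mark placed on a vertex that currently has $j$ marks has *cost* $1/(K-j)$. In the table, $\gamma$ is the product of the costs of the marks placed in the step, and $U$ and $m_v$ refer to the moment before the step.

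| Event | Data | Weight |
|---|---|---|
| update | the pair of endpoints | $1$ |
| successful coloring step | $a$ | $1$ |
| failed coloring step | $a,b,Q$ | $\gamma$ |
| successful refresh step | $v$ | $1/\lvert U\rvert$ |
| failed refresh step | $v,b,Q$ | $\gamma/\big(\lvert U\rvert(K-m_v+1)\big)$ |

Note that a successful refresh step does not record its random color $b$.

A *log* is a finite sequence of entries with which some execution begins. Its weight $w(\tau)$ is the product of the weights of its entries.

By induction, a log $\tau$ determines the graph, the slots of all edges, the uncolored edges, the marked slots and the order of all stacks. It also determines the colors in the marked slots. Indeed, when $Q$ is cut, its edges have colors $b,a,b,\dots$. Here $b$ is in the entry, and $a$ is either in the entry or is the color of a slot that was already marked. By (I2) these colors stay fixed while the slots remain marked.

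In particular, $\tau$ determines whether the next event is an update, a coloring step or a refresh step.

**Lemma 4.** *Against any adaptive adversary, the execution begins with $\tau$ with probability at most $w(\tau)$.*

*Proof.* Let $Z(\tau)$ be the set of configurations in which the marked slots hold the colors prescribed by $\tau$. Then
$$|Z(\tau)|=\prod_v(K-m_v)!.$$
Let $p(\tau,\pi)$ be the probability that the execution begins with $\tau$ and that the configuration at that moment is $\pi$. It vanishes for $\pi\notin Z(\tau)$. So it suffices to prove that
$$p(\tau,\pi)\le\frac{w(\tau)}{|Z(\tau)|}\qquad\text{for all }\pi.\tag{2}$$

This holds for the empty log, since the initial configuration is uniform. Assume it for $\tau$, and consider a further entry $\eta$ and a resulting configuration $\pi'$.

*Update.* Neither the configuration nor $Z$ changes. However the adversary chooses, $p(\tau\eta,\pi')\le p(\tau,\pi')$.

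*Successful coloring step.* The entry gives $a$, and $\tau$ gives $s$ and the edges that were colored before the step. By (1), $\pi'$ determines the previous configuration $\pi$. Hence $p(\tau\eta,\pi')\le p(\tau,\pi)$, and $Z$ does not change.

*Successful refresh step.* The entry gives $v$, and $\tau$ gives $s$ and $a$. The chosen color must have been $b=\pi'(s)$, and by (1) the previous configuration $\pi$ is again determined. Hence
$$p(\tau\eta,\pi')\le\frac{p(\tau,\pi)}{|U|\,(K-m_v+1)}.$$
Removing the mark multiplies $|Z|$ by $K-m_v+1$, so (2) follows with the weight $1/|U|$.

*Failed step.* The configuration does not change, and $|Z(\tau\eta)|=\gamma\,|Z(\tau)|$. For a coloring step we have $p(\tau\eta,\pi')\le p(\tau,\pi')$. For a refresh step we gain the further factor $1/(|U|(K-m_v+1))$, which is the probability of choosing the recorded $v$ and $b$. In both cases (2) follows. ∎

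The cost of a single mark can be as large as $1$, when the vertex is almost completely marked. However, the costs are small on average. Define the *nominal cost* of a mark to be

- $1/(K-1)$, if its vertex was outside $U$ before the step;
- $3/K$, otherwise.

Let $\bar w$ denote the weight computed with nominal costs in place of costs.

**Lemma 5.** *Every log $\tau$ satisfies $w(\tau)\le\bar w(\tau)$.*

*Proof.* Fix a vertex $x$. Consider a period that starts with a step in which $x$ enters $U$, and lasts until $x$ leaves $U$ or $\tau$ ends. It suffices to compare the costs and nominal costs of the $r$ marks placed on $x$ in this period.

All steps of the period after the first are refresh steps. Such steps color no edge, and they mark only slots of edges that were colored before the step. So no slot is marked twice, and $r\le K$.

The $i$-th mark has cost at most $1/(K-i+1)$. Thus each of the first two marks has cost at most $1/(K-1)$, which is at most its nominal cost. By (F1), all further marks have nominal cost $3/K$. If $r>2$, the product of their costs is at most
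$$\frac1{(K-2)(K-3)\cdots(K-r+1)}\le\Big(\frac e{K-2}\Big)^{r-2}\le\Big(\frac3K\Big)^{r-2}.$$
The first inequality holds because the geometric mean of the $r-2$ largest numbers in $\{1,\dots,K-2\}$ is at least $((K-2)!)^{1/(K-2)}\ge(K-2)/e$. ∎

### 3.4 Counting logs

For a log $\tau$ that ends with $M$ marked slots and $F$ uncolored edges, let
$$\Phi(\tau)=\Big(\frac43\Big)^{M}\Big(\frac{9K}8\Big)^{F}.$$
Note that $\Phi(\tau)\ge1$, with equality for the empty log. Let
$$S(\tau)=\sum_\eta\frac{\bar w(\tau\eta)\,\Phi(\tau\eta)}{\bar w(\tau)\,\Phi(\tau)},$$
where the sum is over all entries $\eta$ that can follow $\tau$.

**Lemma 6.** *If the next event after $\tau$ is an update, then $S(\tau)\le n^2K$. If it is a step, then $S(\tau)\le0.99$.*

*Proof.* There are at most $n^2/2$ possible updates, and each multiplies $\Phi$ by at most $9K/8$. This proves the first claim.

Now consider one edge of a cut path whose two marks have nominal cost $1/(K-1)$. It multiplies $\bar w\Phi$ by
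$$\Big(\frac43\Big)^2\cdot\frac{9K}8\cdot\frac1{(K-1)^2}=\frac{2K}{(K-1)^2}\le\rho,\qquad\text{where }\rho=\frac{2.01}K.$$
With $\lambda$ as in Lemma 3, we have $\rho\lambda=4.02\sqrt{\alpha/K}\le0.13$, since $K\ge1000\alpha$. Therefore
$$2\alpha\rho\le0.005,\qquad\sum_{\ell\ge2}(\rho\lambda)^\ell\le0.02,\qquad\sqrt n\,(\rho\lambda)^L\le0.001.\tag{3}$$

*Refresh step.* There are at most $|U|$ successful entries. Each has weight $1/|U|$ and removes one mark, so together they contribute at most $3/4$.

Consider a failed entry $(v,b,Q)$, and let $|Q|$ be the number of edges of $Q$. By (F2), only the two marks at the ends of $Q$ can have nominal cost $3/K$, and $3/K\le3/(K-1)$. So the entry contributes at most
$$\frac{9\rho^{|Q|}}{|U|\,(K-m_v+1)}.$$
For each $v$ there are at most $K-m_v+1$ values of $b$. The path $Q$ starts at $v$, and it either ends in $U$ or has length $L$. By Lemma 3(2), Lemma 3(3) and (3), the failed entries contribute at most
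$$9\Big(2\alpha\rho+\sum_{\ell\ge2}(\rho\lambda)^\ell+\sqrt n\,(\rho\lambda)^L\Big)\le0.234.$$
Hence $S(\tau)\le0.984$.

*Coloring step.* There are at most $K$ successful entries. Each colors one edge, so together they contribute at most $K\cdot\frac8{9K}=\frac89$.

In a failed entry $(a,b,Q)$ all marks have nominal cost $1/(K-1)$, because $U$ was empty. There are at most $K^2$ pairs $(a,b)$. The marks on $s$ and $s'$ give the factor $\big(\frac{4/3}{K-1}\big)^2$. By (F3), the path $Q$ either leads from $v$ to $u$ and has length at least $2$, or starts at $v$ and has length $L$. By Lemma 3(1), Lemma 3(2) and (3), the failed entries contribute at most
$$K^2\Big(\frac{4/3}{K-1}\Big)^2\Big(\sum_{\ell\ge2}(\rho\lambda)^\ell+\sqrt n\,(\rho\lambda)^L\Big)\le1.8\cdot0.021.$$
Hence $S(\tau)\le0.93$. ∎

*Proof of Theorem 2.* For a log $\tau$ with $T$ updates and $N$ steps, let
$$\Psi(\tau)=\bar w(\tau)\,\Phi(\tau)\,(n^2K)^{-T}\,0.99^{-N}.$$
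By Lemma 6, the sum of $\Psi$ over the one-entry extensions of $\tau$ is at most $\Psi(\tau)$. So the sum of $\Psi$ over all logs of any fixed length is at most $1$.

Now use Lemmas 4 and 5 and the bound $\Phi\ge1$. They show that the execution begins with a log that has exactly $T$ updates and $N$ steps with probability at most $(n^2K)^T\,0.99^N$.

If the first $T$ updates need at least $N$ steps, then the execution begins with a log that has $N$ steps and between $1$ and $T$ updates. This has probability at most
$$T(n^2K)^T\,0.99^N\le(2n^2K)^T e^{-N/100}.$$
For $N=\lceil100\,T\ln(4n^{k+2}K)\rceil$ this is at most $(2n^k)^{-T}$. Summing over all $T\ge1$ gives at most $n^{-k}$.

Thus, with high probability, the amortized number of steps is $O(\log n)$. Each step takes $O(\log n)$ time. The preprocessing consists of drawing $n$ random permutations, which takes $O(Kn)$ time. ∎

## 4 The main algorithm

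From now on, $K=1000\alpha$ and the maximum degree is unrestricted. We first need an explicit orientation. The following lemma is due to Brodal and Fagerberg [9], and we recall the proof with our constants.

**Lemma 7.** *In a fully dynamic graph of arboricity at most $\alpha$, one can deterministically maintain an orientation with outdegrees at most $8\alpha$. The amortized time and the amortized number of edge reversals are $O(\log n)$.*

*Proof.* Orient a new edge arbitrarily. While some vertex has outdegree greater than $8\alpha$, reverse all its outgoing edges.

For the analysis, keep a reference orientation with outdegrees at most $2\alpha$, in which a new edge initially gets the same direction. Suppose its tail now has reference outdegree $2\alpha+1$. Let $B_i$ be the set of vertices within directed distance $i$ from the tail. If all vertices of $B_i$ have outdegree at least $2\alpha$, then $B_{i+1}$ spans at least $2\alpha|B_i|$ edges, so $|B_{i+1}|\ge2|B_i|$. Hence a directed path of length $O(\log n)$ leads to a vertex of outdegree less than $2\alpha$. We reverse this path in the reference orientation.

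So each update increases the number of edges on which the two orientations disagree by $O(\log n)$. When the algorithm reverses $r>8\alpha$ edges leaving a vertex, at most $2\alpha$ of them agreed with the reference. The number of disagreements then drops by at least $r-4\alpha>r/2$. ∎

The next lemma takes care of all colors above $K$.

**Lemma 8.** *Consider an oriented graph that undergoes insertions and deletions of oriented edges and always has outdegrees at most $8\alpha$. One can maintain a partition of its edges into sets $R,M_{K+1},M_{K+2},\dots$ such that after each update, for every $c>K$:*

- **(P1)** *$M_c$ is a matching, and the head of every edge of $M_c$ has degree at least $c$;*
- **(P2)** *$M_c$ covers every vertex of degree at least $c$.*

*With high probability against an adaptive adversary, the amortized number of changes to the partition is $O(\log n)$, and the amortized time is $O(\log^2n)$.*

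*Proof.* Degrees count both incoming and outgoing edges. Call a pair $(v,c)$ a *gap* if $K<c\le d(v)$ and $M_c$ does not cover $v$. Thus (P2) says that there are no gaps.

We put an inserted edge into $R$. This preserves (P1) and creates at most two gaps.

Removing an edge also creates at most two gaps. In addition, each endpoint $v$ may now be the head of an edge of $M_{d(v)+1}$, which violates (P1). We move these at most two edges to $R$. Each move creates at most one gap, at the tail of the moved edge.

It therefore suffices to close one gap while preserving (P1) and creating no new gap. We do this at most four times per update.

**Claim 1.** *If (P1) holds and $d(y)>K$, then at least $992\alpha$ edges of $R$ enter $y$.*

*Proof.* At least $d(y)-8\alpha$ edges enter $y$. By (P1), those outside $R$ lie in distinct matchings $M_c$ with $K<c\le d(y)$. So at least $K-8\alpha$ of them lie in $R$. ◇

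To close a gap $(y_0,c)$, we search for an alternating path. The search keeps a path $y_0x_1y_1\dots x_iy_i$ of distinct vertices, initially with $i=0$. For $1\le j\le i$, the edge $x_j\to y_{j-1}$ lies in $R$, the edge $x_jy_j$ lies in $M_c$, and $d(y_j)\ge c$.

In each *round* we choose a uniformly random edge $x\to y_i$ of $R$. Let $y$ be the partner of $x$ in $M_c$, if there is one. We apply the first of the following rules that fits.

1. If $x$ or $y$ is one of $y_0,\dots,y_i$, truncate the path so that it ends at this vertex.
2. If $y$ exists and $d(y)\ge c$, append $x$ and $y$ to the path.
3. Otherwise, stop. Move $x\to y_i$ and all edges $x_j\to y_{j-1}$ to $M_c$. Move all edges $x_jy_j$ to $R$, and also $xy$ if $y$ exists.

When rule 1 does not fit, neither $x$ nor $y$ lies on the path. Indeed, $x=x_j$ would give $y=y_j$, and $y=x_j$ would give $x=y_j$. So the vertices of the path stay distinct.

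After rule 3, the set $M_c$ is a matching that covers $y_0$. The heads of its new edges are $y_0,\dots,y_i$, so (P1) holds. The only vertex that can become uncovered is $y$, and $d(y)<c$. So the gap is closed and no new gap appears.

**Claim 2.** *Conditioned on the past, the number $X$ of rounds of a search satisfies $\Pr(X>t)\le n4^{-t}$ for all $t\ge0$.*

*Proof.* The partition does not change until the search stops. After any round that does not stop it, the path ends at $x$ or at the partner of $x$. So the end of the path after the round leaves at most two possibilities for $x$, and at most $16\alpha$ possibilities for the chosen edge. The head of that edge is the end of the path before the round.

Going backwards from round $t$, we find at most $n(16\alpha)^t$ sequences of $t$ choices that do not stop the search. By Claim 1, each has probability at most $(992\alpha)^{-t}$. ◇

By Claim 2,
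$$\operatorname E(2^X)\le\sum_{t\ge0}2^{t+1}n4^{-t}=4n,$$
conditioned on the past. By Markov's inequality, the first $j$ searches take more than $(k+4)j\log_2n$ rounds in total with probability at most
$$(4n)^jn^{-(k+4)j}\le(2n^k)^{-j}.$$
The sum over all $j\ge1$ is at most $n^{-k}$.

A search with $X$ rounds moves at most $2X$ edges. Every vertex keeps its incoming edges of $R$ in an array, and its matching edges in a balanced search tree ordered by color. So the search takes $O(X\log n)$ time. ∎

We can now put the parts together.

*Proof of Theorem 1.* We maintain the orientation of Lemma 7 and pass its changes to the algorithm of Lemma 8. An edge whose direction has changed is deleted and inserted again. For each update of the graph we pass all deletions before all insertions. Every intermediate oriented graph is then contained in the old or the new orientation. So it has outdegrees at most $8\alpha$ and arboricity at most $\alpha$.

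Whenever (P1) and (P2) hold, $R$ has maximum degree at most $K$. Indeed, by (P2) a vertex of degree $d>K$ has at least $d-K$ edges outside $R$.

After each update handled by Lemma 8, we pass the net changes of $R$ to the algorithm of Theorem 2, again with deletions first. Its graph therefore always has maximum degree at most $K$ and arboricity at most $\alpha$. The original adversary together with the two upper layers forms an adaptive adversary for it.

Edges of $R$ get their colors from Theorem 2, and edges of $M_c$ get color $c$. This is an edge-coloring. By (P1), every edge $uv$ has color at most $\max\{d(u),d(v),K\}$.

The first $T$ updates cause $O(T\log n)$ updates of the oriented graph. With high probability, these cause $O(T\log^2n)$ updates of $R$, which take $O(T\log^4n)$ time. The last bound applies although the number of updates of $R$ is random, because Theorem 2 holds for all numbers of updates simultaneously. The two upper layers take $O(T\log^3n)$ time, and the preprocessing takes $O(Kn)=O(\alpha n)$ time. ∎

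## 5 Conclusion and further research

We showed that an optimal edge-coloring can be maintained in polylogarithmic amortized time whenever the maximum degree exceeds the arboricity bound by a constant factor. Three questions remain.

1. Can the condition $\Delta\ge1000\alpha$ be weakened to $\Delta\ge2\operatorname{mad}(G)$, the threshold of the static algorithm in [20], or further? We did not optimize the constant, but our argument does not reach that value. Lemma 6 needs a random walk started in $U$ to return to $U$ only with small probability, and this fails for denser graphs.
2. Is there a deterministic algorithm, or one with polylogarithmic worst-case update time? Our analysis allows the adversary to build up many bad paths and have them repaired in a single update.
3. Can $\alpha$ in Theorem 1 be replaced by the current arboricity, as in [11], so that no bound is needed in advance?
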